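# One strategic woman: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Kupfer showed that in a uniformly random marriage market with $n$ men and $n$ women, one optimally strategic woman reverses the men's advantage under deferred acceptance. The women's ranks become polylogarithmic, and the men's average rank becomes nearly linear. The two existing proofs rest on Pittel's asymptotic theory of random stable matchings. We give a short proof from first principles. It uses the coupon collector bound, one supermartingale and one union bound. It bounds every woman's expected rank by $16H_n^2+2$ for every $n$, where $H_n$ is the harmonic number. This is the correct order of magnitude.

## 1. Introduction

### The model

There are $n\ge2$ men and $n$ women. Their preference lists are complete, independent and uniformly random, and everyone prefers any partner to being single. A pair *blocks* a matching if its members prefer each other to their assigned partners.

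In men-proposing deferred acceptance (DA), each step is one proposal. The lowest-numbered free man who has not exhausted his list proposes to the next woman on it. She holds her best acceptable proposer so far and rejects the others. Gale and Shapley [2] proved that the outcome is stable for the submitted lists, and that it is the stable matching most preferred by every proposer. In particular, it does not depend on the order of proposals. This is the only result about matchings that our main proof cites.

A fixed woman $g$ sees all the lists and submits any ordered list of acceptable men. Everyone else is truthful. Her report is *optimal* if no other report gives her a partner she truly prefers.

Let $\mu$ be the outcome under an optimal report. Then $g$ is matched, because truth-telling would match her. Hence $\mu$ is perfect: otherwise a single man and a single woman other than $g$ would block it.

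Let $r(w)$ be the true rank of $\mu(w)$ on woman $w$'s list, with $1$ best. Let $R_W$ and $R_M$ be the women's and men's average true ranks in $\mu$. Write $H_n=\sum_{k=1}^n 1/k$, so that $\ln(n+1)\le H_n\le 1+\ln n$.

**Theorem 1.** *Under any optimal report, every woman $w$ satisfies*
$$\mathbb E\,r(w)\le 16H_n^2+2 .$$
*In particular, $\mathbb E R_W=O(\ln^2 n)$. Moreover, for each fixed $\varepsilon>0$, with probability tending to $1$:*

1. *$R_W\le\ln^{2+\varepsilon}n$, and a $1-o(1)$ fraction of the women have rank at most $\ln^{2+\varepsilon}n$;*
2. *$R_M\ge n/\ln^{2+\varepsilon}n$.*

This contains the whole main theorem of [5], where "almost surely" means with probability tending to $1$.

### Previous results

Kupfer [5, Theorem 1] proved statements 1 and 2, up to constant factors, together with $\mathbb E R_W=O(\ln^4n)$. That proof has twelve lemmas, several Chernoff estimates, a correction for repeated proposals and a four-way case split. It also imports two theorems of Pittel [9]. One bounds the largest rank in the women-optimal matching. The other is the "law of hyperbola", which says that the two sides' average ranks have product about $n$ in every stable matching.

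The strongest known result is in Kupfer's recent paper [6]:
$$\mathbb E R_W\sim\ln^2n,\qquad \mathbb E R_M\sim \frac{n}{2\ln n},\qquad \Big(\frac{R_M\ln n}{n},\frac{R_W}{\ln n}\Big)\xrightarrow{\ d\ }(U,1/U),$$
where $U$ is uniform on $(0,1)$. Its argument is shorter than the original. It combines Chernoff estimates, uniform over a run of DA, with three substantial imported results:

- concentration of the total rank in unbalanced markets [10];
- the law of hyperbola, with superpolynomially small failure probability [9, 10];
- a tail bound for the largest total rank of a stable matching [8].

### What is new

The contribution is the proof. It uses none of these imported results, and it never estimates the length of the men-proposing run. We do not recover the sharp constants or the limit law of [6].

We start, as [6] does, from the run in which $g$ rejects everyone, and from the observation that her favourite among her $N$ proposers comes at a uniformly random position. Rejection runs of this kind go back to [4] and [3]. Three short steps then replace the asymptotic theory.

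- **Only $\mathbb E[1/N]$ is needed.** We bound it by reading Wilson's coupon collector bound [11] backwards: $g$ has a good stable partner, so she must have many proposers. Cai and Thomas [1] used this relation in the opposite direction.
- **We follow only two women.** A man's first proposal to the pair $\{g,w\}$ goes to $w$ with probability exactly $1/2$. This gives a supermartingale that controls $w$'s rank throughout the run.
- **The men's bound needs no stability.** A routine first-moment count shows that, with high probability, no perfect matching at all is good for both sides.

Section 2 is the complete proof. Section 3 records two by-products.

## 2. Proof of Theorem 1

### 2.1 The test run

The *test run* is DA with $g$ rejecting every proposal immediately. Only $n-1$ women can hold a man, so some man is rejected by everyone.

Let $m_1,\dots,m_N$ be the men who propose to $g$, in order. Then $N\ge1$. Let $m_J$ be her true favourite among them.

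**Lemma 1.** *Let $\nu$ be a perfect matching in which no woman other than $g$ belongs to a blocking pair. Then $\nu(g)$ proposes to $g$ in the test run. Up to that step, no woman $w\ne g$ receives a proposal from a man she prefers to $\nu(w)$.*

*Proof.* Since some man is rejected by everyone, there is a first step $\tau$ at which a man is rejected by his $\nu$-partner.

Suppose $m$ proposes to $w\neq g$ at or before step $\tau$. He has not yet been rejected by $\nu(m)$, so he likes $w$ at least as much as $\nu(m)$. Since $(m,w)$ does not block $\nu$, she does not prefer $m$ to $\nu(w)$.

In particular, no $w\ne g$ rejects $\nu(w)$ at step $\tau$. So step $\tau$ is the proposal of $\nu(g)$ to $g$. ∎

Lemma 1 applies to $\mu$, so $\mu(g)\in\{m_1,\dots,m_N\}$. If $g$ truncates her true list just below $m_J$, then DA copies the test run until $m_J$ proposes to her, and she ends with $m_J$ or better. Hence this truncation is optimal, and every optimal report gives
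$$\mu(g)=m_J. \tag{1}$$

Let $\mathcal G$ denote the lists of all agents except $g$. These determine the test run, and $g$'s list is independent of them. Therefore
$$\text{given }\mathcal G,\text{ the index }J\text{ is uniform on }\{1,\dots,N\}. \tag{2}$$

### 2.2 The strategic woman has many proposers

**Lemma 2.** *We have $\mathbb E\,r(g)\le H_n$ and $\mathbb E[1/N]\le 2H_n/(n+1)$.*

*Proof.* We first recall Wilson's argument [11]. Run *women*-proposing DA on the true lists, revealing the women's lists one proposal at a time, and call the outcome $\nu$. The run ends once every man has received a proposal. While $k$ men have received none, each proposal reaches one of them with probability at least $k/n$. So the expected number of proposals is at most $\sum_{k=1}^n n/k=nH_n$.

The number of proposals equals the sum of the women's ranks in $\nu$. By symmetry, $g$'s expected rank in $\nu$ is at most $H_n$. By Lemma 1, $\nu(g)$ is one of $m_1,\dots,m_N$, so (1) gives $\mathbb E\,r(g)\le H_n$.

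Given $\mathcal G$, the rank $r(g)$ is the minimum of a uniformly random $N$-subset of $\{1,\dots,n\}$. Thus
$$\mathbb E[r(g)\mid\mathcal G]=\frac{n+1}{N+1}\ge\frac{n+1}{2N}.$$
Taking expectations gives the second bound. ∎

### 2.3 Any other woman keeps pace

Fix a woman $w\ne g$. Say that a man *arrives* when he makes his first proposal to a member of $\{g,w\}$ in the test run. Let $L$ be the number of arrivals, so $N\le L\le n$.

For $i\le L$, let $X_i$ be $w$'s rank of the man she holds just before the $i$th arrival, or $n+1$ if she holds nobody. For $i>L$, put $X_i=1$. These variables are determined by $\mathcal G$, and
$$n+1=X_1\ge X_2\ge\dots\ge X_{n+1}=1 .$$

The $J$th arrival occurs no later than the $J$th proposal to $g$. So (1) and Lemma 1 give
$$r(w)\le X_J. \tag{3}$$
Since $J$ is uniform, the quantity to control is
$$S=\sum_{i=1}^n (X_i-1).$$

**Lemma 3.** *We have $\mathbb E\,e^{S/(4n)}\le n+1$. Consequently, $\Pr(S>8nH_n)\le 1/(n+1)$.*

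*Proof.* Fix the lists of the women other than $g$ and $w$. Reveal the men's lists one proposal at a time, and reveal $w$'s rank of a man only when he proposes to her.

Let $\mathcal F_i$ record everything revealed before the $i$th arrival, together with the fact that the next proposal is an arrival. It does not record which of the two women receives that proposal. If there is no $i$th arrival, let $\mathcal F_i$ record the whole run. Then $(\mathcal F_i)$ is a filtration, and $\mathcal F_i$ determines $X_1,\dots,X_i$.

Condition on $\mathcal F_i$, and suppose $i\le L$. The arriving man has tried neither $g$ nor $w$, so he now proposes to $w$ with probability $1/2$. Independently, her rank of him is uniform on her unrevealed ranks. There are at most $n$ of these. They include $1,\dots,X_i-1$, because she holds her best proposer so far. Hence
$$\Pr(\text{arrival }i\text{ is a proposal to }w\text{ from her }s\text{th choice}\mid\mathcal F_i)\ge\frac1{2n}\qquad(1\le s<X_i). \tag{4}$$

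These events are disjoint, and the $s$th one implies $X_{i+1}\le s$. Since $X_{i+1}\le X_i$ always,
$$\mathbb E[X_{i+1}\mid\mathcal F_i]\le X_i-\frac1{2n}\sum_{s=1}^{X_i-1}(X_i-s)=X_i\Big(1-\frac{X_i-1}{4n}\Big)\le X_i\,e^{-(X_i-1)/(4n)} .$$
This also holds when $i>L$, since then $X_i=X_{i+1}=1$. Therefore
$$M_i=X_i\exp\Big(\frac1{4n}\sum_{k<i}(X_k-1)\Big)$$
is a supermartingale. It starts at $M_1=n+1$ and ends at $M_{n+1}=e^{S/(4n)}$, which proves the first claim.

Markov's inequality now gives $\Pr(S>8nH_n)\le(n+1)e^{-2H_n}\le 1/(n+1)$. ∎

### 2.4 No matching is good for both sides

**Lemma 4.** *Fix $\alpha,\beta>0$ with $\alpha\beta\le n/3$. The probability that some perfect matching, stable or not, has men's average rank at most $\alpha$ and women's average rank at most $\beta$ is at most $(e/3)^n$.*

*Proof.* In a fixed perfect matching, the $2n$ ranks are independent and uniform on $\{1,\dots,n\}$.

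A sequence of $n$ positive integers is determined by its set of partial sums. So the number of such sequences with sum at most $n\alpha$ is $\binom{\lfloor n\alpha\rfloor}{n}\le (n\alpha)^n/n!$. Thus the men's average is at most $\alpha$ with probability at most $\alpha^n/n!$. The same holds for the women with $\beta$.

A union bound over the $n!$ matchings gives
$$n!\cdot\frac{\alpha^n}{n!}\cdot\frac{\beta^n}{n!}\le\frac{(n/3)^n}{n!}\le\Big(\frac e3\Big)^n. \qquad ∎$$

### 2.5 Completing the proof

**The expectation.** Lemma 2 covers $w=g$. For $w\ne g$, (2) and (3) give
$$\mathbb E[r(w)\mid\mathcal G]\le\frac1N\sum_{j=1}^NX_j\le 1+\frac SN .$$
Use this bound when $S\le 8nH_n$, an event determined by $\mathcal G$, and use $r(w)\le n$ otherwise. By Lemmas 2 and 3,
$$\mathbb E\,r(w)\le 1+8nH_n\,\mathbb E[1/N]+n\Pr(S>8nH_n)\le 16H_n^2+2 .$$

**Statement 1.** Put $\beta=\ln^{2+\varepsilon/2}n$. Since $\mathbb E R_W=O(\ln^2n)$, Markov's inequality gives $R_W\le\beta$ with probability $1-o(1)$. On that event, the fraction of women with rank above $\ln^{2+\varepsilon}n$ is at most $\ln^{-\varepsilon/2}n=o(1)$.

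**Statement 2.** Put $\alpha=n/\ln^{2+\varepsilon}n$. For large $n$ we have $\alpha\beta\le n/3$, so Lemma 4 gives
$$\Pr(R_M\le\alpha)\le\Pr(R_W>\beta)+(e/3)^n=o(1).$$

This proves Theorem 1. ∎

## 3. Two by-products

Neither is needed for Theorem 1.

### The correct typical scale

The same ingredients replace $\ln^{2+\varepsilon}n$ in statements 1 and 2 by $\omega(n)\ln n$, for any $\omega(n)\to\infty$. For the average ranks, this is best possible by the limit law of [6]. The improvement follows from an explicit tail bound.

**Proposition 2.** *For every $n\ge2$ and $\lambda\ge1$,*
$$\Pr(R_W>\lambda H_n)\le\frac8{\sqrt\lambda},\qquad \Pr\Big(R_M\le\frac{n}{3\lambda H_n}\Big)\le\frac8{\sqrt\lambda}+\Big(\frac e3\Big)^n .$$

*Proof.* The second bound follows from the first and Lemma 4. For the first, we may assume $\lambda H_n<n$, since $R_W\le n$.

Fix $w\ne g$ and integers $1\le k,b\le n$. By (4), if $X_i>b$, then $X_{i+1}\le b$ with conditional probability at least $b/(2n)$. Hence $\Pr(X_{k+1}>b)\le e^{-bk/(2n)}$. Summing over $b$ gives $\mathbb E X_{k+1}\le 1+2n/k$.

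When $J>k$, (3) gives $r(w)\le X_{k+1}$. The woman $g$ contributes at most $1$ to $R_W$. Therefore
$$\mathbb E\big[R_W\mathbf 1_{\{J>k\}}\big]\le 2+\frac{2n}k\le\frac{4n}k .$$
By (2) and Lemma 2, $\Pr(J\le k)\le k\,\mathbb E[1/N]\le 2kH_n/n$. Markov's inequality then gives
$$\Pr(R_W>\lambda H_n)\le\frac{2kH_n}n+\frac{4n}{k\lambda H_n}.$$

Let $x=n/(H_n\sqrt\lambda)$, so that $1<x\le n$, and take $k=\lceil x\rceil\le 2x$. Each term on the right is at most $4/\sqrt\lambda$. ∎

### Any stable mechanism

As in [5], the results extend to every mechanism that returns a stable matching for the submitted lists.

Men-proposing DA gives each woman her worst stable partner for those lists [7]. So under any stable mechanism, truncating just below $m_J$ gives $g$ the man $m_J$ or better. The outcome of an optimal report therefore matches $g$. It is then perfect and satisfies the hypothesis of Lemma 1, so (1) holds again. The proofs use no other property of $\mu$.
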